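\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{example*}{Example}
\newtheorem*{rmk*}{Remark}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\li}[1]{0^{\mathrm{li}}_{#1}}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\into}{\hookrightarrow}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\ann}{ann}
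\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}

\title{Quotients of integral extensions of modules and ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine, over an arbitrary Noetherian ring, which modules have the form $T/L$ with $T$ torsionless and integral over $L$. This answers a question of Epstein and Ulrich. We then characterize the local rings $(R,\m)$ over which every finite length module has the more special form $\bar I/I$ for an $\m$-primary ideal $I$, and we classify all modules of the form $\bar I/I$ over regular local rings.
\end{abstract}

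\maketitle

\section*{Introduction}

Integral dependence of modules was introduced by Rees \cite{Rees}. If $L\subseteq T$ are submodules of a free module, then $T$ is integral over $L$ when no valuation can tell the two apart. One might expect this to put strong restrictions on $T/L$, but Epstein and Ulrich \cite[Theorem 5.2]{EU} found that often it does not. They proved that over an excellent equidimensional local ring of dimension at least two without embedded primes, each Artinian module is isomorphic to such a quotient. They asked which other finitely generated modules are. Their tool, liftable integral closure, has since been studied within a general theory of closure operations and test ideals \cite{ER,ERV}, but we know of no later progress on their question.

Here we answer it for all modules over all Noetherian rings. We also consider two stronger demands: that $L$ and $T$ be ideals, and that $T$ be the \emph{whole} integral closure of $L$. For the problem of representing all finite length modules, the first demand costs nothing, while the second moves the threshold from dimension two to dimension three.

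We proceed as follows. In \S\ref{sec:back} we recall the definitions and some known tools. In \S\ref{sec:test} we compute the test ideal of liftable integral closure for any complete local ring $R$: it is the sum $\tau(R)$ of the images of all linear maps $\overline{R/\q}\to R$, where $\q$ runs over the primes with $\dim R/\q\le1$ (Theorem~\ref{thm:test}). In \S\ref{sec:char} we answer the question: $M$ is a quotient $T/L$ as above if and only if $\tau(\widehat{R_\p})$ kills $M\otimes_R\widehat{R_\p}$ for every $\p\in\Ass M$ (Theorem~\ref{thm:main}). Over a local ring, all finite length modules occur exactly when $\depth R\ge1$ and $H^1_\m(R)$ is finitely generated, and then $\m$-primary ideals suffice (Theorem~\ref{thm:two}). In \S\ref{sec:exact} we show that all finite length modules have the form $\bar I/I$, with $I$ an $\m$-primary ideal, exactly when $\widehat R$ is reduced, $\depth R\ge2$, and $H^2_\m(R)$ is finitely generated (Theorem~\ref{thm:three}). In \S\ref{sec:regular} we prove that over a regular local ring, a finitely generated module $M$ has the form $\bar I/I$ if and only if $\hgt\ann M\ge2$ and $0$ is liftably integrally closed in $\Ext^2_R(M,R)$ (Theorem~\ref{thm:regular}).

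\section{Some background on integral closures of modules}\label{sec:back}

Throughout, $R$ is a commutative Noetherian ring, a \emph{finite} module is a finitely generated one, and fields count as valuation rings. When $R$ is local, $\m$ is its maximal ideal, $E$ is the injective hull of $R/\m$, and $(-)^\vee=\Hom_R(-,E)$.

\begin{defn}[{\cite[Definitions 1.1 and 2.1]{EU}}]
Let $L$ be a submodule of a free module $F$. The \emph{integral closure} $L^-_F$ consists of the elements of $F$ that are integral over the subalgebra $R[L]$ of $\Sym F$. For $N=F/L$, the \emph{liftable integral closure} of $0$ in $N$ is $\li N:=L^-_F/L$.
\end{defn}

The next two lemmas are versions of well-known criteria; compare \cite[Proposition 1.4]{EU} for the first and \cite{Gaf} for the second. We prove them in the forms we need.

\begin{lemma}[Valuative criterion]\label{lem:val}
An element $z\in N$ lies in $\li N$ if and only if $z\otimes1=0$ in $N\otimes_RV$ for every homomorphism $R\to V$ to a valuation ring. If $R$ is a domain, it suffices to use valuation rings between $R$ and $\Frac R$.
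\end{lemma}

\begin{proof}
Write $N=F/L$, let $y\in F$ lift $z$, put $S=\Sym F$, and let $LV$ be the image of $L\otimes V$ in $F\otimes V$. Comparing degrees shows that $y\in L^-_F$ if and only if $y$ is integral over the ideal $LS$. If this fails, there is a map from $S$ to a valuation ring $W$ with $y\notin(LS)W$, and it can be taken injective if $R$ is a domain \cite[Propositions 1.1.5 and 6.8.2]{HS}. Then $y\otimes1\notin LV$ for $V=W$, and in the domain case also for $V=W\cap\Frac R$.

Conversely, suppose $y\in L^-_F$. An equation of integral dependence involves finitely many elements, so we may assume $F$ is finite. In a suitable basis of $F\otimes V$ we have $LV=\bigoplus_i a_iV$. Applying the $i$th coordinate function to the equation shows that the $i$th coordinate of $y\otimes 1$ is integral over $a_iV$, and hence lies in it.
\end{proof}

Thus $\li N$ depends only on $N$, is functorial in $N$, commutes with direct sums, and persists under base change. Integrality of $y$ over $L$ means that $y^n\in L(L+Ry)^{n-1}$ in $\Sym F$ for some $n$, so $\li N$ also commutes with localization and is contracted from faithfully flat extensions. In particular, for a finite length module over a local ring it is unchanged by completion.

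If $R$ is complete local, we call the normalization $D$ of $R/\q$, for a prime $\q$ with $\dim R/\q\le1$, a \emph{branch} of $R$. It is a finite $R$-module, and it is either $R/\m$ or a discrete valuation ring (DVR).

\begin{lemma}[Curve criterion]\label{lem:curve}
Let $R$ be complete local and $N$ finite. Then $\li N=\bigcap_D\ker(N\to N\otimes_RD)$, where $D$ runs over the branches of $R$. Consequently:
\begin{enumerate}
\item If $z\in N$ maps into $\li{N/\m^nN}$ for all $n$, then $z\in\li N$.
\item If $N$ has finite length and $\li N=0$, then $N\into\bigoplus_{i}N\otimes_RD_i$ for finitely many branches $D_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z\notin\li N$; we must find a branch $D$ with $z\otimes1\ne0$. By Lemma~\ref{lem:val} we may factor out a prime and assume that $R$ is a domain. We may also assume that it is not a field. Write $N=F/L$ with $F$ finite, let $y$ lift $z$, and consider the subrings $B=R[L/y]\subseteq C=R[F/y]$ of $\Frac(\Sym F)$. As $y$ is not integral over $L$, the ideal $(L/y)B$ is proper. The quotient by it is a quotient of $R$, so $\n=(\m,L/y)B$ is a maximal ideal with residue field $R/\m$.

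By generic freeness there is $0\neq b\in\m B$ such that $C_b$ is free over $B_b$. Let $P$ be maximal among the primes inside $\n$ that do not contain $b$. Then $(B/P)_\n$ has dimension one. Complete it, factor out a minimal prime, and normalize. This gives a complete DVR $D'\supseteq B/P$ whose residue field is finite over $R/\m$, with $0\ne\m D'\ne D'$. So $D'$ is a finite $R$-module, and $R\to D'$ factors through a branch $D$.

The ring $C\otimes_B\Frac D'$ is nonzero, so it contains $D'$. The linear map $f\mapsto f/y$ from $F$ to this ring sends $y$ to $1$ and $L$ into the maximal ideal of $D'$. Hence $y\otimes1\notin LD'$, and so $z\otimes1\ne0$ in $N\otimes D$.

Now (1) follows from Krull's intersection theorem in the modules $N\otimes D$, and (2) from the descending chain condition.
\end{proof}

We will use the following two theorems.

\begin{thm}[{Grothendieck; see \cite[9.5.2]{BS}}]\label{thm:fin}
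Let $R$ be complete local. Then $H^i_\m(R)$ is finite for all $i\le n$ if and only if $\depth R_\p+\dim R/\p>n$ for all primes $\p\ne\m$.
\end{thm}

\begin{thm}[{Flenner, Trivedi \cite{Fl,Tr}; see \cite[Theorem 1.1]{OS}}]\label{thm:FT}
Let $R$ be local, let $\fa\subseteq\m$ be an ideal, and let $\p_1,\dots,\p_s$ be primes not containing $\fa$. Then there is $x\in\fa\setminus\bigcup_i\p_i$ such that $x\notin\p^{(2)}$ for every prime $\p\not\supseteq\fa$.
\end{thm}

We also use the Artin--Rees lemma in this form: if $f\colon A\to B$ is a map of finite modules over a local ring, then for each $j$ there is $n\ge j$ with
\begin{equation}\label{eq:AR}
f^{-1}(\m^nB)\subseteq\ker f+\m^jA.
\end{equation}

\section{The test ideal of a complete local ring}\label{sec:test}

In this section $R$ is a complete local ring.

\begin{defn}
Let $\tau(R)$ be the sum of the images of all $R$-linear maps $D\to R$, where $D$ runs over the branches of $R$.
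\end{defn}

\begin{prop}\label{pr:values}
\leavevmode
\begin{enumerate}
\item If $\dim R=0$, then $\tau(R)=\Soc R$.
\item If $R$ is reduced of dimension one, then $\tau(R)$ is the conductor.
\item If $\q\in\Ass R$ and $\dim R/\q\le1$, then $\tau(R)$ contains a copy of $R/\q$. If there is no such $\q$, then $\tau(R)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
In (1) the only branch is $R/\m$. In (2) this branch contributes nothing, the product of the others is $\bar R$, and the maps $\bar R\to R$ are the multiplications by elements of the conductor. In (3), the branch $\overline{R/\q}$ embeds as a module in $R/\q$, hence in $R$. Conversely, a nonzero image of a branch is a submodule of $R$ of dimension at most one.
\end{proof}

The curve criterion was proved only for finite modules. The next lemma lets us get past this restriction.

\begin{lemma}\label{lem:trace}
Let $R\to V$ be a homomorphism to a valuation ring and let $\phi\colon V\to R$ be $R$-linear. Then $\phi(V)\subseteq\tau(R)$.
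\end{lemma}

\begin{proof}
Put $W=\phi(V)$ and choose $x\in\m$ with $\m V=xV$. If $x$ is a unit of $V$, then $W=\m W$ and so $W=0$. Otherwise $\bigcap_nx^nV$ is a prime of $V$, which $\phi$ maps into $\bigcap_n\m^n=0$. Factoring it out, we may assume that $\bigcap_nx^nV=0$. Let $\q=\ker(R\to V)$, so that $\q W=0$.

Suppose first that some $r\notin\q$ kills $W$. Then $x^n\in rV$ for some $n$, so $\m^nW=0$. The finite length module $W^\vee$ embeds in the $V$-module $V^\vee$. Hence $W^\vee\to W^\vee\otimes V$ is injective, and $\li{W^\vee}=0$. Dualizing Lemma~\ref{lem:curve}(2), we see that $W$ is a quotient of a direct sum of modules over branches. Therefore $W\subseteq\tau(R)$.

Otherwise $W$ is a faithful finite module over the domain $A=R/\q$. So there is a nonzero map $W\to A$, and hence a nonzero map $\psi\colon V\to A$. For every ideal $I$ of $A$,
\[
\bar I\,\psi(V)=\psi(\bar IV)=\psi(IV)\subseteq I.
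\]
In a complete local domain of dimension at least two one has $\bigcap_I(I:\bar I)=0$ \cite[Theorem 4.5]{EU}. Hence $\dim A\le1$. Being integrally closed, $V$ contains the branch $D=\bar A$. For $v\in V$, the map $D\to R$, $d\mapsto\phi(dv)$, shows that $\phi(v)\in\tau(R)$.
\end{proof}

\begin{thm}\label{thm:test}
The ideal $\tau(R)$ kills $\li N$ for every $R$-module $N$, and $\li E=(0:_E\tau(R))$.
\end{thm}

\begin{proof}
Let $z\in\li N$, let $\phi\colon D\to R$ be a linear map from a branch, and let $d\in D$. Then $z\otimes d=0$ in $N\otimes D$, and applying $1\otimes\phi$ gives $\phi(d)z=0$.

Now let $z\in E\setminus\li E$. There is a valuation ring $V$ with $z\otimes1\neq0$ in $E\otimes V$, and so there is a map $\theta\colon E\otimes V\to E$ with $\theta(z\otimes1)\ne0$. Since $\Hom_R(E,E)=R$, we have $\theta(e\otimes v)=\phi(v)e$ for a linear map $\phi\colon V\to R$. Then $\phi(1)z\ne0$, and $\phi(1)\in\tau(R)$ by Lemma~\ref{lem:trace}.
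\end{proof}

\begin{rmk*}
For any local ring $R$, the test ideal $\tau_{\mathcal M}=\ann\li E$ of \cite[\S3]{EU} is therefore $\tau(\widehat R)\cap R$. The socle, the conductor and zero already appear as test ideals in the cases treated in \cite[\S4]{EU}. The duality step in the last proof is the one by which P\'erez and R.G. \cite[Theorem 3.12]{PR} identify the test ideal of a module closure with a trace ideal.
\end{rmk*}

\section{Characterization of integral quotients}\label{sec:char}

\begin{defn}
A module $M$ is an \emph{integral quotient} if $M\cong T/L$ for submodules $L\subseteq T\subseteq L^-_F$ of a free module $F$. Equivalently, $M$ embeds in $\li N$ for some module $N$.
\end{defn}

\begin{thm}\label{thm:main}
Let $R$ be any Noetherian ring and $M$ any $R$-module. The following are equivalent:
\begin{enumerate}
\item $M$ is an integral quotient.
\item $\tau(\widehat{R_\p})$ kills $M\otimes_R\widehat{R_\p}$ for every prime $\p$.
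\item $\tau(\widehat{R_\p})$ kills $M\otimes_R\widehat{R_\p}$ for every $\p\in\Ass M$.
\end{enumerate}
If these hold and $M$ is finite, then $L$, $T$ and $F$ can be taken finite.
\end{thm}

\begin{proof}
If $M\subseteq\li N$, then $M\otimes\widehat{R_\p}\subseteq\li{N\otimes\widehat{R_\p}}$ by flatness and persistence. So (1) implies (2) by Theorem~\ref{thm:test}. Clearly (2) implies (3).

Assume (3). Following \cite[\S5]{EU}, we take for $N$ the injective hull of $M$. It is a direct sum of modules $E=E_R(R/\p)$ with $\p\in\Ass M$, and it suffices to show that each projection $M\to E$ lands in $\li E$. Put $R'=\widehat{R_\p}$. Then $E=E\otimes_RR'$ is the injective hull of the residue field of $R'$. The submodule $\li E$ is stable under automorphisms of $E$, so it is an $R_\p$-module. By localization and faithful flatness, it is the same whether computed over $R$, $R_\p$ or $R'$. Thus it equals $(0:_E\tau(R'))$. The map $M\to E$ factors through an $R'$-linear map $M\otimes R'\to E$, so its image lies in this submodule.

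Finally, suppose $M=T/L$ is finite, and let $t_1,\dots,t_r$ generate $T$ modulo $L$. Choose a finite free summand $G$ of $F$ containing the $t_i$ and the finitely many elements of $L$ used in their equations of integral dependence. Then $T\cap G=\sum_iRt_i+(L\cap G)$ is integral over $L\cap G$ in $G$, with quotient $M$.
\end{proof}

For familiar rings the criterion is very simple.

\begin{cor}\label{cor:conductor}
Let $R$ be a normal domain, or a reduced, excellent, locally equidimensional ring, and let $\ff=(R:\bar R)$. Then $M$ is an integral quotient if and only if $(\ff M)_\p=0$ for all primes $\p$ of height at most one.
\end{cor}

\begin{proof}
If $\hgt\p\le1$, then $\widehat{R_\p}$ is reduced with conductor $\ff\widehat{R_\p}$. If $\hgt\p\geq2$, then $\widehat{R_\p}$ has depth at least two or is reduced and equidimensional, so its associated primes have dimension at least two. Apply Proposition~\ref{pr:values}.
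\end{proof}

In general one cannot take $F=R$. Over $k[\![t^2,t^3]\!]$ the module $k^3$ is an integral quotient, but every ideal is generated by two elements. In codimension two, however, ideals suffice.

\begin{lemma}\label{lem:monomial}
Let $S$ be an $R$-module containing $R$, and let $x,y\in R$ be an $S$-regular sequence. Let $M$ be generated by $r$ elements and killed by $(x,y)S\cap R$. Then there is a surjection $(x,y)^{r+1}\onto M$ that kills $x^{r+1}$ and $y^{r+1}$. In particular, $(x,y)^{r+1}$ is integral over its kernel.
\end{lemma}

\begin{proof}
Regular sequences are quasi-regular \cite[Theorem 16.2]{Mat}, so any relation $\sum_ia_ix^iy^{r+1-i}=0$ in $R$ has all its coefficients in $(x,y)S\cap R$. We may therefore send the $r+2$ monomials to any elements of $M$. Send the two pure powers to $0$ and the others to generators.
\end{proof}

\begin{prop}\label{pr:ideals}
Let $M$ be a finite module. Suppose that $R$ embeds in a finite module $S$ such that $\fa=\ann M$ contains an $S$-regular sequence of length two. Then $M\cong J/I$ for some ideals $I\subseteq J\subseteq\bar I$.
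\end{prop}

\begin{proof}
By the Artin--Rees lemma, $\fa^nS\cap R\subseteq\fa$ for some $n$. Apply Lemma~\ref{lem:monomial} to the $n$th powers of the regular sequence.
\end{proof}

For instance, over a normal domain every finite integral quotient has this form. We now obtain the sharp version of \cite[Theorem 5.2]{EU}.

\begin{thm}\label{thm:two}
For a Noetherian local ring $R$, the following are equivalent:
\begin{enumerate}
\item Every finite length module is an integral quotient.
\item Every Artinian module is an integral quotient.
\item Every finite length module is isomorphic to $J/I$ for some $\m$-primary ideals $I\subseteq J\subseteq\bar I$.
\item $\dim\widehat R/\q\ge2$ for all $\q\in\Ass\widehat R$.
\item $\depth R\ge1$ and $H^1_\m(R)$ is finite.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:main}, applied in one direction to the modules $R/\m^n$, each of (1) and (2) is equivalent to $\tau(\widehat R)=0$. This is (4) by Proposition~\ref{pr:values}, and (4) is equivalent to (5) by Theorem~\ref{thm:fin}. Clearly (3) implies (1).

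Assume (5). The ideal transform $S=\varinjlim\Hom_R(\m^n,R)$ contains $R$, has $S/R\cong H^1_\m(R)$, and satisfies $H^0_\m(S)=H^1_\m(S)=0$ \cite[\S2.2]{BS}. So it is finite of depth at least two. By Proposition~\ref{pr:ideals}, any finite length module has the form $J/I$ with $I\subseteq J\subseteq \bar I$, and we may take $J\subseteq\m$. For large $s$ we have $J\cap\m^s\subseteq I$, and then $J/I\cong(J+\m^s)/(I+\m^s)$.
\end{proof}

\begin{rmk*}
Condition (4) allows rings that are not excellent, are not equidimensional, or have embedded primes. Lemma~\ref{lem:monomial} extends the use of the relation $x^ny^n\in\overline{(x^{2n},y^{2n})}$ in \cite[Theorem 4.5]{EU}. The property of $x,y$ behind it is Valla's independence with respect to an ideal, whose connection with $\Ass\widehat R$ was studied by Bruns \cite{Br} and Trung \cite{Trung}.
\end{rmk*}

\section{Finite length modules of the form $\bar I/I$}\label{sec:exact}

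We now require $T$ to be the full integral closure of $L$.

\begin{thm}\label{thm:three}
For a Noetherian local ring $R$, the following are equivalent:
\begin{enumerate}
\item Every finite length module is isomorphic to $\bar I/I$ for some $\m$-primary ideal $I$.
\item Every finite length module is isomorphic to $L^-_F/L$ for some submodule $L$ of finite colength in a finite free module $F$.
\item $\widehat R$ is reduced, $\depth R\ge2$, and $H^2_\m(R)$ is finite.
\end{enumerate}
\end{thm}

Condition (3) holds for excellent reduced local rings of depth at least three. By Theorem~\ref{thm:fin} it also holds for excellent normal local domains of dimension at least three. It never holds in dimension at most two. The proof needs two lemmas, the first a standard consequence of Theorem~\ref{thm:FT}.

\begin{lemma}\label{lem:reduced}
Let $R$ be a reduced complete local ring of positive dimension, and let $n\geq 1$. There is a nonzerodivisor $x\in\m^n$ such that $(R/xR)_\p$ is reduced for all $\p\ne\m$.
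\end{lemma}

\begin{proof}
The singular locus of $R$ lies in $V(c)$ for some nonzerodivisor $c$. The singular primes $\p$ with $\depth R_\p=1$ are associated to $R/cR$, so they are finite in number. Apply Theorem~\ref{thm:FT} to $\m^n$, avoiding the nonmaximal ones among them and the minimal primes of $R$. If $\p\ne\m$ is associated to $R/xR$, then $\depth R_\p=1$, so $R_\p$ is a DVR with uniformizer $x$.
\end{proof}

\begin{lemma}\label{lem:hom}
Let $R$ be local, $N$ finite, and $N^*=\Hom_R(N,R)$. For each $j$ there is $n\ge j$ such that:
\begin{enumerate}
\item every map $N\to R/\m^n$ agrees modulo $\m^j$ with an element of $N^*$;
\item the map $N^*\to N^*/\m^jN^*$ factors through the natural map $N^*\to\Hom_R(N,R/\m^n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A presentation of $N$ gives $f\colon R^a\to R^b$ with $N^*=\ker f$ and $\Hom_R(N,R/\m^n)=f^{-1}(\m^nR^b)/\m^nR^a$. Choose $l\ge j$ with $N^*\cap\m^lR^a\subseteq\m^jN^*$, and then $n\ge l$ with $f^{-1}(\m^nR^b)\subseteq N^*+\m^lR^a$. This gives (1). Reduction modulo $\m^l$ maps $\Hom_R(N,R/\m^n)$ to $N^*/(N^*\cap\m^lR^a)$, which gives (2).
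\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
All three conditions are unchanged by completion, so we assume $R$ is complete. Clearly (1) implies (2).

\smallskip
(3) $\implies$ (1): Let $M$ be generated by $r$ elements and killed by $\m^j$, where $j\geq1$. Let $\fc$ be an $\m$-primary ideal that kills $H^2_\m(R)$, and fix a regular sequence $u,v$ in $\fc^{r+1}$. By \eqref{eq:AR} there are $n\ge l\ge j$ such that $(\m^l:u)\subseteq\m^j$, and such that $va-ub\in\m^n$ implies $a\in uR+\m^l$.

Apply Lemma~\ref{lem:reduced} to obtain $x\in\m^n$. The ring $R/xR$ has positive depth, so it is reduced and we can apply the lemma again. We get a regular sequence $x,y\in\m^n$ with $R/(x,y)$ reduced away from $\m$. Put $J=(x,y)^{r+1}$. Lemma~\ref{lem:monomial} gives a surjection $\phi\colon J\onto(R/\m^n)^r$ that kills $x^{r+1}$ and $y^{r+1}$.

The associated graded ring of $(x,y)$ is a polynomial ring over $R/(x,y)$, so it is reduced away from $\m$. Hence the powers of $(x,y)$ are integrally closed away from $\m$, and $\bar J/J\subseteq H^0_\m(R/J)$. Since $\depth R\ge2$, there are injections
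\[
H^0_\m(R/(x,y))\into H^1_\m(R/xR)\into H^2_\m(R).
\]
Moreover $R/J$ has a filtration with $r+1$ factors, each free over $R/(x,y)$. So $\fc^{r+1}$ kills $H^0_\m(R/J)$, and therefore $(u,v)\bar J\subseteq J$.

For $t\in\bar J$ we have $v\phi(ut)=u\phi(vt)$. By the choice of $n$, there is $w\in R^r$ with $\phi(ut)\equiv uw$ modulo $\m^l$. By the choice of $l$, this $w$ is unique modulo $\m^j$. Thus $t\mapsto w$ is a linear map $\bar J\to(R/\m^j)^r$ that extends the reduction of $\phi$. Compose it with a surjection onto $M$, and let $I$ be the kernel. Then $I$ contains $x^{r+1}$ and $y^{r+1}$, so $\bar I=\bar J$ and $\bar I/I\cong M$.

It remains to make $I$ primary to $\m$. Choose $s\geq1$ with $\bar I\cap\m^s\subseteq I$. By Lemma~\ref{lem:curve}(1), $\bigcap_i\overline{I+\m^i}=\bar I$. So by Chevalley's lemma there is $i\ge s$ with $J':=\overline{I+\m^i}\subseteq\bar I+\m^s$. The ideal $I'=J'\cap(I+\m^s)$ contains $I+\m^i$, so its integral closure is $J'$. Finally,
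\[
J'/I'\cong(\bar I+\m^s)/(I+\m^s)\cong\bar I/I\cong M.
\]

\smallskip
(2) $\implies$ (3): For each $n$ we have $L\subseteq T=L^-_F$ of finite colength in $F$, a map $\phi\colon T\to R/\m^n$ with kernel $L$, and $t\in T$ with $\phi(t)=1$. We suppress their dependence on $n$. By Theorem~\ref{thm:two}, all associated primes of $R$ have dimension at least two.

\emph{Step 1: $R$ is reduced.} Let $N$ be the nilradical and $\iota\in N^*$ the inclusion. Since $NF\subseteq T$, there is a map
\[
F/L\to\Hom_R(N,R/\m^n),\qquad f\mapsto(z\mapsto\phi(zf)).
\]
It sends the class of $t$, which lies in $\li{F/L}$, to the reduction of $\iota$. By Lemma~\ref{lem:hom}(2) and Lemma~\ref{lem:curve}(1), it follows that $\iota\in\li{N^*}$. Taking $V=R_\p/\p R_\p$ in Lemma~\ref{lem:val}, we get $\iota\in\p N^*_\p$ for every prime $\p$.

Suppose $N\ne0$, and let $\p$ be minimal in $\Supp N$. Then $N_\p$ has finite length and is a proper ideal of $R_\p$. So the image of any map $N_\p\to R_\p$ is a proper ideal of finite length. Such an ideal is nilpotent, and hence lies in $N_\p$. Thus $N_\p=\iota(N_\p)\subseteq\p N_\p$, a contradiction.

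\emph{Step 2: if $\dim R/\p\le1$ and $\depth R_\p=1$, then $R_\p$ is a DVR.} Suppose not. Let $R'=(\p:\p)$, computed in the total ring of fractions. This is a module-finite extension ring of $R$. Since $\p R_\p$ is not principal and $\depth R_\p=1$, we have $R'_\p=(R_\p:\p R_\p)\ne R_\p$. Hence $(R:R')\subseteq\p$.

By Proposition~\ref{pr:values}(3), there is $c\in R\setminus\p$ whose image lies in $\tau(R/\p)$. Theorem~\ref{thm:test} over $R/\p$ gives $ct\in L+\p F$. So there is $t'\in T\cap\p F$ with $\phi(t')=c$. For $w\in R'$, the element $wt'$ lies in $\p F$. It is integral over $Rt'$ because $w$ is integral over $R$, so it lies in $T$. Thus $w\mapsto\phi(wt')$ is a map $R'\to R/\m^n$ sending $1$ to $c$. Every linear map $R'\to R$ sends $1$ into $(R:R')$, so Lemma~\ref{lem:hom}(1) gives $c\in(R:R')+\m^j$ for all $j$. Hence $c\in\p$, a contradiction.

\emph{Step 3: no minimal prime of $R$ has dimension two.} Let $x_1,\dots,x_s$ generate $\m$, and put $\ell=\sum_ix_iX_i\in R[X]=R[X_1,\dots,X_s]$. Let $R^\sharp$ be the completion of $R[X]_{\m R[X]}$, write $(-)^\sharp=-\otimes_RR^\sharp$, and put $A=R^\sharp/\ell R^\sharp$.

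Let $N=F/T$, and let $D$ be a branch of $R$. In $D[X]$ we can write $\ell=x\ell'$, where $xD=\m D$ and $\ell'$ has a unit coefficient. Then $\ell'$ is a nonzerodivisor on $(N\otimes D)[X]$, so each element of this module that is killed by $\ell$ is killed by $\m$. Since $\li N=0$, Lemma~\ref{lem:curve}(2) gives the same for $N[X]$, and flatness gives it for $N^\sharp$.

Let $c\in R^\sharp$ map into $\tau(A)$. Theorem~\ref{thm:test} over $A$ gives $ct\in L^\sharp+\ell f$ for some $f\in F^\sharp$. Then $\ell f\in T^\sharp$, so $\m f\subseteq T^\sharp$, and so $\m ct\subseteq L^\sharp+\ell T^\sharp$. Applying $\phi^\sharp$ yields $\m c\subseteq\ell R^\sharp+\m^nR^\sharp$ for all $n$. Hence $\m\tau(A)=0$. By Proposition~\ref{pr:values}(3), $A$ has no minimal prime of dimension one.

On the other hand, $\dim A/\p A=\dim R/\p-1$ for every prime $\p\ne\m$ of $R$, because $\ell$ is a nonzerodivisor on $R^\sharp/\p R^\sharp$. Suppose $\q$ is a minimal prime of $R$ of dimension two, and choose a prime $P\supseteq\q A$ with $\dim A/P=1$. The dimension formula just given forces $P$ to contract to $\q$. Every prime inside $P$ then contracts to $\q$, so contains $\q A$, and so equals $P$. Thus $P$ is minimal, a contradiction.

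To finish, note that $\depth R\ge2$ by Step 2 with $\p=\m$. Suppose $\p\ne\m$ and $\depth R_\p+\dim R/\p\le2$. If $\depth R_\p=0$, then $\p$ is minimal by Step 1 and has dimension two. Otherwise $R_\p$ is a DVR by Step 2, and since $R$ is catenary, the minimal prime inside $\p$ has dimension two. Both cases contradict Step 3. So $H^2_\m(R)$ is finite by Theorem~\ref{thm:fin}.
\end{proof}

\begin{rmk*}
The property of $\ell$ used in Step 3 is a form of the $\m$-fullness of integrally closed ideals, an idea of Rees and Goto; see \cite[Chapter 14]{HS}.
\end{rmk*}

\section{A classification over regular rings}\label{sec:regular}

In this section $R$ is a regular domain with fraction field $K$, and $V$ denotes a valuation ring between $R$ and $K$. For a finite torsion-free module $L$, put $\bar L=\bigcap_VLV\subseteq L\otimes K$. Since $R$ is normal, Lemma~\ref{lem:val} shows that $\bar L=L^-_F$ for any embedding of $L$ in a finite free module $F$. We determine all the modules $\bar L/L$.

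\subsection*{Dimension two}
Suppose $R$ is local of dimension two. Let $X\to\Spec R$ be a composite of one or more blowups of closed points, with closed fiber $Z$. We use the following standard facts \cite{Li69,Li78}. The scheme $X$ is regular, and it is the blowup of an $\m$-primary ideal. We have $H^0(\cO_X)=R$ and $H^1(\cO_X)=0$. On coherent sheaves $H^2$ vanishes, so $H^1$ is right exact, and $H^1$ takes values of finite length. For locally free $\cN$ there is a duality \cite[p.~188]{Li78}
\begin{equation}\label{eq:duality}
H^1_Z(X,\cN)\cong H^1(X,\cN^*\otimes\omega_X)^\vee.
\end{equation}

Given finitely many finite torsion-free modules $N$, one can choose $X$ so that their pullbacks modulo torsion, written $N\cO_X$, are locally free. Then $H^0(N\cO_X)=\bar N$, because each $V$ dominates a local ring of $X$, and the one-dimensional local rings of $X$ are among the $V$. In particular $\bar N\cO_X=N\cO_X$.

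\begin{prop}\label{pr:surface}
Let $R$ be a regular local ring of dimension two, and let $M$ have finite length. The following are equivalent:
\begin{enumerate}
\item $M\cong\bar I/I$ for an $\m$-primary ideal $I$.
\item $M\cong\bar L/L$ for a finite torsion-free module $L$.
\item $\li{M^\vee}=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $M^\vee=G/N$ with $G$ finite free, and choose $X$ so that $\cN=N\cO_X$ is locally free. Condition (3) says that $N=\bar N$. Clearly (1) implies (2).

(2) $\implies$ (3): We may assume that $L\cO_X$ is locally free too. Generators of $L$ give an exact sequence $0\to\cK\to\cO_X^n\to L\cO_X\to0$, so $H^1(\cK)\cong\bar L/L\cong M$. Let $G'\to G$ be a map of finite free modules whose image is either $N$ or $\bar N$. In both cases $G'\otimes\cK\to G\otimes\cK$ factors through a surjection onto $\cN\otimes\cK$. By right exactness, the image of $G'\otimes M\to G\otimes M$ is that of $H^1(\cN\otimes\cK)$ in both cases. Hence $(G/N)\otimes M\to(G/\bar N)\otimes M$ is an isomorphism. By Matlis duality, every map $G/N\to M^\vee$ kills $\bar N/N$. Applying this to the identity gives $N=\bar N$.

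(3) $\implies$ (1): We have $H^0(X,\cN)=N$ and $H^0(X\setminus Z,\cN)=G$, so $M^\vee$ embeds in $H^1_Z(X,\cN)$. By \eqref{eq:duality}, $M$ is a quotient of $H^1(\cG)$, where $\cG=\cN^*\otimes\omega_X$.

Write $X$ as the blowup of an $\m$-primary ideal $\fb$. Choose $x,y\in\fb^d$ that give a homogeneous system of parameters of the fiber ring of $\fb$. They generate the ample sheaf $\cA=\fb^d\cO_X$. Replacing them by powers, we may assume that there is a surjection $(\cA^{-1})^{\oplus r}\onto\cG$ with $r\geq1$. The monomials of degree $r$ in $x,y$ give an exact sequence, pulled back from the projective line,
\[
0\to(\cA^{-1})^{\oplus r}\to\cO_X^{r+1}\to\cA^{\otimes r}\to0.
\]
Therefore $\overline{(x,y)^r}/(x,y)^r\cong H^1(\cA^{-1})^{\oplus r}$, and this maps onto $M$. Take for $I$ the kernel of $\overline{(x,y)^r}\onto M$.
\end{proof}

\begin{rmk*}
When $L=(a,b)$ is a parameter ideal, (2) $\implies$ (3) also follows from Lipman's identification of $(a,b):\overline{(a,b)}$ with an adjoint ideal \cite{Li94}.
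\end{rmk*}

\subsection*{Higher dimension}
We show that there are no further obstructions. We need the following form of prime avoidance. Given $0\ne\delta\in R$, an element $h\in R_\delta$, and finitely many primes of $R_\delta$, there is $a\in R$ such that $h+a^i$ lies in none of them, for all $i\ge1$. Indeed, keep only the maximal members of the family, and choose $a$ in precisely those that do not contain $h$. We also need a small Bertini lemma, proved with derivations in the manner of \cite{Fl}.

\begin{lemma}\label{lem:bertini}
Suppose $\dim R\geq2$, and $R$ is local or essentially of finite type over a field. For $h\in R_\delta$ there is $a\in R$ such that $h+a$ is nonzero and lies in $\q^{(2)}$ for only finitely many height two primes $\q$ of $R_\delta$.
\end{lemma}

\begin{proof}
Put $R'=\widehat R$ in the first case and $R'=R$ in the second. There are a derivation $\partial\colon R'\to R'$ and $t\in R$ with $\partial t\ne0$. In the second case this holds because the module of differentials is finite of positive rank. In the local equicharacteristic case, $R'$ is a power series ring. In mixed characteristic, $R'$ is finite over a power series ring over a Cohen ring, with variables in $R$; extend a partial derivative to $\Frac R'$ and clear denominators.

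Let $\pi$ be the residue characteristic if $R$ is local of mixed characteristic, and let $\pi=1$ otherwise. By prime avoidance we may assume that $h$ lies in no minimal prime of $\pi R'_\delta$. Adding $\pi t$ if necessary, we may also assume that $\partial h\ne0$. Only finitely many height one primes $P$ of $R'_\delta$ contain $\partial h$. We choose $a\in R$ with $\partial a=0$ such that $u=h+a$ lies in none of them. In characteristic $p$, prime avoidance provides a $p$th power $a$. In characteristic zero, take $a\in\pi\mathbb Z$: a prime $P$ containing $\pi$ excludes no such $a$, and any other $P$ excludes at most one.

Now $\partial u=\partial h\ne0$, and $(u,\partial u)R'_\delta$ has height at least two. Suppose $u\in\q^{(2)}$ with $\hgt\q=2$, and let $Q$ be a minimal prime of $\q R'_\delta$. Then $Q$ has height two, lies over $\q$, and contains $u$ and $\partial u$. There are only finitely many such $Q$.
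\end{proof}

\begin{thm}\label{thm:regular}
Let $R$ be a regular domain and $M$ a finite $R$-module. The following are equivalent:
\begin{enumerate}
\item $M\cong\bar L/L$ for a finite torsion-free module $L$.
\item $\hgt\ann M\ge2$ and $\li{\Ext^2_R(M,R)}=0$.
\end{enumerate}
If $R$ is local or essentially of finite type over a field, they are also equivalent to:
\begin{enumerate}
\item[(3)] $M\cong\bar I/I$ for an ideal $I$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (3) implies (1), and (1) forces $M$ to vanish at primes of height at most one. So we assume throughout that $M\neq0$ and $\hgt\ann M\ge2$. Let $\Sigma$ be the finite set of height two primes in $\Supp M$. If $f,g$ is a regular sequence in $\ann M$, then $\Ext^2_R(M,R)\cong\Hom_R(M,R/(f,g))$, so the associated primes of this module lie in $\Sigma$. Its localization at $\p\in\Sigma$ is the Matlis dual of $M_\p$. Hence (2) says that each such $M_\p$ satisfies the conditions of Proposition~\ref{pr:surface}. In particular (1) implies (2).

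Assume (2). For $\p\in\Sigma$ write $M_\p\cong J(\p)/I(\p)$, where $I(\p)$ is a $\p R_\p$-primary ideal with integral closure $J(\p)$.

\emph{Step 1: a criterion.} Let $T$ be a finite module with $\pd T\le1$ that is free at all primes of height at most one. Then $\depth T_\q\ge\hgt\q-1$ for all $\q$, so $T$ is torsion-free. If moreover $T_\q$ is integrally closed whenever $\hgt\q=2$, then $T=\bar T$. Indeed, an associated prime $\q$ of $\bar T/T$ would have height at least three, yet $\depth T_\q=1$.

Call a pair $L\subseteq T$ of finite torsion-free modules \emph{good} if
\begin{enumerate}
\item[(a)] $\pd T\le1$ and $T/L\cong M$;
\item[(b)] $T_\p$ is the direct sum of $J(\p)$ and a free module for $\p\in\Sigma$, and $T$ is free at all other primes of height at most two;
\item[(c)] $T\subseteq\bar L$.
\end{enumerate}
For a good pair we have $T=\bar L$ by the criterion. So to prove (1) it suffices to find one.

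\emph{Step 2: a good pair exists.} Choose a presentation $R^a\xrightarrow{\alpha}R^b\to M\to0$. By adding zero columns, arrange that each $I(\p)$ can be generated by $a-b+1$ elements. For a $c\times a$ matrix $\beta$, let $T(\beta)$ be the cokernel of $\binom\alpha\beta\colon R^a\to R^b\oplus R^c$, and let $L(\beta)$ be the image of $R^c$ in it. Then $T(\beta)/L(\beta)\cong M$.

Suppose $T(\beta)$ is torsion-free, and let $B\subseteq R^a$ be the row space of $\beta$. A linear map $T(\beta)\to K$ is a pair of row vectors $(\lambda,\mu)$ with $\lambda\alpha+\mu\beta=0$, and it sends $L(\beta)$ into $V$ exactly when $\mu\in V^c$. Since $L(\beta)V$ is free over $V$, it follows for $d\in R$ that
\begin{equation}\label{eq:rows}
dT(\beta)\subseteq L(\beta)V\iff d\lambda\in V^b\text{ for all }\lambda\in K^b\text{ with }\lambda\alpha\in BV.
\end{equation}

Let $\p\in\Sigma$. Generate $J(\p)$ by lifts of the $b$ generators of $M_\p$ together with $a-b+1$ generators of $I(\p)$. The relations form a free module of rank $a$, whose projection to $R_\p^b$ is the image of $\alpha$. Two surjections from $R_\p^a$ onto one module differ by an automorphism of $R_\p^a$. So there is a matrix $\beta_\p$ over $R_\p$ with $T(\beta_\p)=J(\p)$ and $L(\beta_\p)=I(\p)$. Let $B(\p)\subseteq R_\p^a$ be the row space of $\binom\alpha{\beta_\p}$. It has finite colength, since this matrix is split injective on the punctured spectrum. For $V\supseteq R_\p$ and $d=1$, the right side of \eqref{eq:rows} holds for the row space of $\beta_\p$. It then holds for $B(\p)$ too, since adding a $V$-linear combination of rows of $\alpha$ changes $\lambda$ by an element of $V^b$.

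Let $B$ be the set of elements of $R^a$ that lie in $B(\p)$ for all $\p\in\Sigma$. Then $B_\p=B(\p)$ for $\p\in\Sigma$, and $B_\q=R_\q^a$ at all other primes of height at most two. Let $\beta$ be any matrix whose row space agrees with $B$ at all primes of height at most two. Then $\binom\alpha\beta$ is split injective at those outside $\Sigma$, and in particular is injective. At $\p\in\Sigma$ it has the same row space as $\binom\alpha{\beta_\p}$, so the two cokernels agree up to free summands. Free summands cancel over a local ring. Hence $L(\beta)\subseteq T(\beta)$ satisfies (a) and (b), and $T(\beta)$ is torsion-free.

First take $\beta$ with row space $B$. Then (c) holds at the primes of $\Sigma$ by \eqref{eq:rows}, and trivially outside $\Supp M$. So the ideal $\fc=(\overline{L(\beta)}:_RT(\beta))$ lies in no prime of height at most two. Now take $\beta'$ with row space $\fc B$; it still gives (a) and (b). Given $V$, choose $0\neq d\in\fc$ with $\fc V=dV$. If $\lambda\alpha\in\fc BV$, then $(\lambda/d)\alpha\in BV$, so $\lambda\in V^b$ by \eqref{eq:rows} for $\beta$. By \eqref{eq:rows} for $\beta'$, the pair $L(\beta')\subseteq T(\beta')$ is good. This proves (1).

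\emph{Step 3: lowering the rank.} Let $L\subseteq T$ be a good pair of rank $e$. If $e=1$, then $T$ is isomorphic to an ideal and (3) holds. Suppose $e\ge2$. For $g\in L$, let $Z(g)$ be the closed set of primes at which the map $R\to T$, $1\mapsto g$, is not split injective. It is defined by the values at $g$ of the linear forms on $T$. For $\p\in\Sigma$ there is a surjection $T_\p\onto R_\p$ by (b), and it maps $L_\p$ onto $R_\p$ by (c). So there is $g_\p\in L$ with $\p\notin Z(g_\p)$. Taking a linear combination, we find $0\ne g\in L$ with $Z(g)\cap\Sigma=\emptyset$.

We modify $g$ as follows. Let $Y$ be the set of minimal primes of $Z(g)$ of height at most two. At each of them $L=T$ is free, so there are linearly independent $s_1,\dots,s_e\in L$ that form a basis of $T$ at each prime of $Y$. Choose $\delta\ne0$, lying in every prime of $\Sigma$ and in no prime of $Y$, with $\delta T\subseteq\sum_iRs_i$. Write $g=\delta\sum_ih_is_i$ with $h_i\in R_\delta$, and put
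\[
g'=g+\delta\sum_ia_is_i\qquad(a_i\in R).
\]
The sets $Z(g')$ and $Z(g)$ contain the same primes containing $\delta$. In $\Spec R_\delta$, the set $Z(g')$ is defined by the elements $u_i=h_i+a_i$. By prime avoidance we can choose the $a_i$ successively so that $(u_1,\dots,u_e)R_\delta$ has height at least $e$. After one modification, $Z(g)$ contains no prime of height at most one. After a second, $Z(g)$ moreover contains no height two prime that contains the new $\delta$.

If $e\ge3$, then $Z(g)$ now contains no prime of height at most two. Hence $L/Rg\subseteq T/Rg$ is a good pair of rank $e-1$. We may therefore assume that $e=2$.

In that case, in the second modification we choose $a_1$ by Lemma~\ref{lem:bertini}. We then choose $a_2$ so that $u_2$ avoids the minimal primes of $u_1R_\delta$ and the finitely many height two primes $\q$ with $u_1\in\q^{(2)}$. The module $T'=T/Rg$ has rank one, has projective dimension at most one, and is free at primes of height at most one. Let $\hgt\q=2$. If $\q\notin Z(g)$, then $T'_\q$ is a direct summand of $T_\q$, so it is integrally closed. If $\q\in Z(g)$, then $T'_\q\cong(u_1,u_2)R_\q$, which is integrally closed because $R_\q/u_1R_\q$ is a DVR. By Step 1, $T'$ is torsion-free and integrally closed. It is integral over $L/Rg$, with quotient $M$. Identifying $T'$ with an ideal gives (3).
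\end{proof}

\begin{example*}
If $f,g$ is a regular sequence in $R$, then $\Ext^2_R(R/(f,g),R)\cong R/(f,g)$. So $R/(f,g)$ has the form $\bar L/L$ if and only if the ideal $(f,g)$ is integrally closed. For instance, over $R=k[\![x,y]\!]$ the module $R/(x^2,y^2)\cong(x^2,y^2)^2/(x^4,y^4)$ is an integral quotient, but is not of the form $\bar L/L$. Regarded as a module over $k[\![x,y,z]\!]$ killed by $z$, it has the form $\bar I/I$.
\end{example*}

\begin{rmk*}
Step 3 is a version of the classical construction of Bourbaki ideals. Hong and Ulrich \cite{HU} showed that, under mild hypotheses, integral closure is compatible with factoring out generic elements after adjoining variables to $R$. Lemma~\ref{lem:bertini} lets us stay over $R$ itself. It is the only place where the extra hypothesis for (3) is used, and we do not know whether that hypothesis can be dropped.
\end{rmk*}

\end{document}
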